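\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Crossing thresholds for continuum fractal percolation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $F\subset\R^d$ be the set left uncovered by a scale-invariant Poisson process of balls, cubes or other uniformly star-shaped holes. Above a critical intensity $\lambda_c$ the set $F$ is totally disconnected. We show that, for every $d\geq 2$ and every intensity below $\lambda_c$, the set $F$ crosses any given box, however long and thin, with positive probability. Thus all box-crossing thresholds equal $\lambda_c$. No rotation or reflection symmetry is assumed. The proof uses the pure unrectifiability of $F$ to deform one connected subset into any required shape, and it applies also to crossings by higher-dimensional sheets. For isotropic models with $d\geq 3$ we show in addition that cubes are crossed with positive probability at $\lambda_c$ itself.
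\end{abstract}

\section{Introduction}\label{intro}

Mandelbrot \cite{Man} described two ways of making a random fractal by removing holes at all scales. In the \emph{grid model} a cube is cut into $N^d$ subcubes, each is kept with probability $p$, and the procedure is repeated in the surviving cubes. In the \emph{continuum model} the holes, for example balls, are placed by a translation- and scale-invariant Poisson process of intensity $\lambda$. The dimension and non-emptiness of the resulting cut-out sets are studied in \cite{BJT,NW,Zah}, and their connectivity in \cite{BC,MR}. Both models have a totally disconnected phase and a phase with non-trivial connected components. A basic problem is whether these components, once they exist, are able to cross a prescribed region. If they are not, each model has several different percolation thresholds.

In the plane the problem is well understood. For the grid model, Chayes, Chayes and Durrett \cite{CCD} showed that crossings of the square appear at the same value of $p$ as non-trivial components, and that the crossing probability jumps there. Dekking and Meester \cite{DM} gave a proof in which short crossings and their mirror images are chained together. This was carried over to planar continuum models with the symmetries of the square by Broman and Camia \cite{BC}. It was extended to rectangular grids by Falconer and Feng \cite{FF}, who found that the horizontal and vertical thresholds agree although no symmetry exchanges them. All these arguments are of Russo--Seymour--Welsh type, and depend on the fact that suitably placed planar continua must meet.

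For $d\geq 3$ continua can pass one another without meeting, and much less is known. For the grid model, crossings of a flat box in its short direction were treated in \cite{CCGS} for $d=3$. Broman and Camia \cite[Section 4]{BC} proved that the threshold for crossing the cube equals that for non-trivial components when $N$ is large, and conjectured this for all $N$; see also the survey \cite{KT}. For continuum models they proved that there are non-trivial components exactly when $\lambda\leq\lambda_c$, for a certain $\lambda_c$. In this range shells are crossed with positive probability and, for isotropic models, any two open sets are joined with positive probability \cite[Section 2]{BC}. These results give no control of the route that a connection takes, and it is pointed out in \cite{BC} that the method used for shells does not work for cubes.

Here we settle the equality of thresholds for continuum models with uniformly star-shaped holes, which include the fractal ball and box models of \cite{BJT}. In every dimension, and with no rotation or reflection symmetry, every box is crossed with positive probability whenever $\lambda<\lambda_c$. In fact a component can approximate any given continuum. We do not settle the conjecture for the grid model.

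The proof never joins two crossings together. The cut-out set is purely unrectifiable, and this makes its subsets very flexible: they can be stretched into almost any shape by a diffeomorphism whose derivative on the subset is close to the identity. Near the subset, such a map changes the density of the small holes by as little as we wish, and this change is absorbed by a small decrease in $\lambda$.

The flexibility of unrectifiable sets goes back to Whitney's function that is non-constant on an arc of critical points \cite{Whi}. The version for real functions that we need is essentially due to Bate \cite{Bat}, see also \cite{AGPP}, and Bishop \cite{Bis} used specially constructed wild sets to approximate smooth maps by locally bi-Lipschitz ones. We include a proof of the form required here.

\section{Model and results}\label{model}

Fix $d\geq 2$ and $0<\kappa\leq 1$, and write $B(x,r)$ for the open ball. A \emph{shape} is an open set $S$ with $B(0,\kappa)\subset S\subset B(0,1)$ that is star-shaped about every point of $B(0,\kappa)$. After translation and scaling, any non-empty bounded open convex set is a shape for some $\kappa$. By taking convex combinations, every shape satisfies
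\begin{equation}\label{star}
S+B\big(0,\kappa(a-1)\big)\subset aS \qquad (a>1).
\end{equation}

Let $\sigma$ be the law of a random shape (so that its complement is a random closed set). For $\lambda>0$ let $\Pi_\lambda$ be a Poisson process of triples $(x,r,S)$, with $x\in\R^d$ and $0<r\leq 1$, of intensity $\lambda\mu$, where
$$\mu(dx,dr,dS)=dx\; r^{-d-1}dr\;\sigma(dS).$$
We call $x+rS$ a \emph{hole} with \emph{centre} $x$ and \emph{size} $r$. For $0<\rho\leq 1$ define the random closed sets
$$F_\lambda^\rho=\R^d\setminus\bigcup\{x+rS:(x,r,S)\in\Pi_\lambda,\ r\leq\rho\},\qquad F_\lambda=F^1_\lambda.$$
Their laws are translation invariant, and
\begin{equation}\label{scale}
F_\lambda^\rho \text{ has the same law as } \rho F_\lambda .
\end{equation}
The model is \emph{isotropic} if $\sigma$ is invariant under rotations.

A \emph{continuum} is a non-empty compact connected set; it is \emph{non-trivial} if it has more than one point. A closed subset of $\R^d$ is totally disconnected if and only if it contains no non-trivial continuum. By a \emph{family} we mean a collection $\cA$ of non-empty compact sets that is Borel for the Hausdorff metric. We say that $\cA$ \emph{occurs at} $\lambda$ if, with positive probability, $F_\lambda$ contains a member of $\cA$. Such events are analytic, so they are measurable once the probability space is completed.

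We start with two basic properties of $F_\lambda$. The first is due to Broman and Camia \cite[Theorem 2.4]{BC}.

\begin{prop}\label{crit}
There is a number $0<\lambda_c<\infty$ such that $F_\lambda$ is almost surely totally disconnected if $\lambda>\lambda_c$, and contains a non-trivial continuum with positive probability if $\lambda\leq\lambda_c$.
\end{prop}

A closed set $K$ is \emph{purely unrectifiable} if, for every Lipschitz path $\gamma:[0,1]\to\R^d$, we have $\gamma'=0$ almost everywhere on $\gamma^{-1}(K)$. By the area formula, this says that $K$ meets every rectifiable curve in zero length. The next fact was proved for the grid model in \cite{BJJKP}.

\begin{prop}\label{unrect}
For each $\lambda>0$ the set $F_\lambda$ is almost surely purely unrectifiable.
\end{prop}

A \emph{box} $R$ is a closed $d$-dimensional rectangular parallelepiped, in any orientation, with a chosen pair of opposite faces called its \emph{ends}. A closed set $F$ \emph{crosses} $R$ if $F\cap R$ contains a continuum meeting both ends. Write $\theta_R(\lambda)$ for the probability that $F_\lambda$ crosses $R$. Our main result is that every box has critical intensity $\lambda_c$.

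\begin{theorem}\label{boxes}
Let $R$ be any box in $\R^d$. Then $\theta_R(\lambda)>0$ if $\lambda<\lambda_c$, and $\theta_R(\lambda)=0$ if $\lambda>\lambda_c$. Moreover, if $\lambda<\lambda_c$ then $\theta_{sR}(\lambda)\to 1$ as $s\to\infty$.
\end{theorem}

We deduce this from a general deformation principle. Let $\cG$ be the group of smooth diffeomorphisms of $\R^d$ that are joined to the identity by a smooth isotopy fixing every point outside some compact set. For a diffeomorphism $f$ put $f\cA=\{f(K):K\in\cA\}$.

\begin{theorem}\label{deform}
Let $0<\lambda<\lambda'$ and let $\cA$ be a family that occurs at $\lambda'$. For every $G\in\cG$ and $\eps>0$ there is a non-random diffeomorphism $f$ of $\R^d$, with $\|f-G\|_\infty<\eps$, such that $f\cA$ occurs at $\lambda$.
\end{theorem}

This applies equally to crossings of higher dimension. Let $Q=[0,1]^d$ and $1\leq k\leq d-1$. Call a compact set $K\subset Q$ \emph{$k$-spanning} if every continuous $g=(g_1,\ldots,g_k):K\to\R^k$ satisfying
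\begin{equation}\label{signs}
g_i(x)<0 \text{ when } x_i\leq 0,\qquad g_i(x)>0 \text{ when } x_i\geq 1\qquad(1\leq i\leq k)
\end{equation}
has a zero. For example, the graph of a continuous map $[0,1]^k\to[0,1]^{d-k}$ is $k$-spanning, by the Poincar\'e--Miranda theorem. The case $k=1$ is ordinary crossing (Lemma \ref{span}), and $k=d-1$ is a form of sheet crossing. For $\Phi\in\cG$ let $\theta^k_\Phi(\lambda)$ be the probability that $\Phi^{-1}(F_\lambda)\cap Q$ is $k$-spanning. We think of this as spanning the curved box $\Phi(Q)$.

\begin{theorem}\label{shapes}
{\rm (i)} Let $1\leq k\leq d-1$, let $\Phi,\Psi\in\cG$ and let $0<\lambda<\lambda'$. If $\theta^k_\Phi(\lambda')>0$ then $\theta^k_\Psi(\lambda)>0$. Thus the critical intensity for $k$-spanning is the same for all curved boxes.

{\rm (ii)} Let $\lambda<\lambda_c$, let $\Gamma\subset\R^d$ be a continuum and let $\eps>0$. With positive probability $F_\lambda$ has a connected component within Hausdorff distance $\eps$ of $\Gamma$.
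\end{theorem}

These results require a small decrease in the intensity. For cubes in isotropic models, a separate and elementary argument reaches the critical point.

\begin{theorem}\label{jump}
Let $d\geq 3$ and suppose that the model is isotropic. Then $\theta_R(\lambda_c)>0$ for every cube $R$. In particular $\theta_R$ is discontinuous at $\lambda_c$.
\end{theorem}

The limits of the method and some open questions are discussed in Section \ref{final}.

\section{Proofs}

We will use the following standard facts.

$\bullet$ \emph{Cut wire theorem.} If no continuum in a compact set $K$ meets both of two closed subsets $A$ and $B$, then $K$ is the disjoint union of two compact sets containing $A$ and $B$ respectively \cite[Chapter V]{Nad}.

$\bullet$ \emph{Boundary bumping.} If a continuum $K$ is not contained in a closed ball $B$, then every component of $K\cap B$ meets $\partial B$ \cite[Chapter V]{Nad}.

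$\bullet$ \emph{Affine maps.} An orientation-preserving affine bijection agrees on any given bounded set with a member of $\cG$. (Join it to the identity through affine bijections and cut off the generating vector field.)

$\bullet$ \emph{Moving points.} Let $W\subset\R^d$ be open and connected. Any $m$ distinct points of $W$ can be sent to any other $m$ distinct points of $W$ by a member of $\cG$ that maps $W$ onto itself. (Apply the homogeneity lemma \cite[\S4]{Mil} to one point at a time, noting that finite sets do not disconnect $W$.)

\subsection{Proofs of basic properties}\label{basic}

\noindent{\it Proof of Proposition \ref{crit}.}
Let $\lambda_c$ be the supremum of the $\lambda$ at which the family of non-trivial continua occurs. Every hole lies between two concentric balls of comparable radii, so comparison with the ball model of \cite[Theorem 2.4]{BC} gives $0<\lambda_c<\infty$. By monotonicity only $\lambda=\lambda_c$ remains. As the holes in \cite{BC} are closed and ours are open, we give a version of their argument.

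For $0<s\leq 1$ let $A(z,s)$ be the event that $F^s_\lambda\cap\overline B(z,2s)$ contains a continuum meeting both $\overline B(z,s)$ and $\partial B(z,2s)$. It depends only on holes centred in $B(z,3s)$, and by \eqref{scale} its probability $q(\lambda)$ does not depend on $z$ or $s$. By boundary bumping, a non-trivial continuum in $F_\lambda$ forces $A(z,s)$ for some rational $z$ and $s$. Hence $q(\lambda)>0$ for $\lambda<\lambda_c$.

Choose $\frac1{10}$-dense subsets of $\partial B(0,1)$ and $\partial B(0,2)$, each with $M$ points. If $A(0,1)$ holds then so do $A(z,\frac1{10})$ and $A(z',\frac1{10})$ for some $z$ in the first subset and $z'$ in the second. These two events are independent, so $q\leq M^2q^2$. Thus $q(\lambda)\geq M^{-2}$ for all $\lambda<\lambda_c$.

Let $q_n(\lambda)$ be the probability of $A(0,1)$ when only holes of size greater than $1/n$ are removed. It is continuous in $\lambda$, since it involves a Poisson process of finite intensity. A Hausdorff limit of continua is a continuum, so $q=\inf_n q_n$. Hence $q$ is upper semicontinuous and $q(\lambda_c)\geq M^{-2}$.
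\hfill$\Box$
\medskip

The next proof uses the idea, familiar from \cite{AB,BJJKP}, that straight runs cannot occur at all scales around one point.
\medskip

\noindent{\it Proof of Proposition \ref{unrect}.}
Let $0<\tau\leq 1$ and $\beta=\kappa\tau/16$. For $z\in\R^d$, a unit vector $v$ and $n\geq 1$, say that $(z,v)$ is \emph{blocked at level $n$} if some hole with size in $(\tau2^{-n-1},\tau2^{-n}]$ has its centre within distance $4\beta2^{-n}$ of the segment $\{z+sv:0\leq s\leq 2^{-n}\}$. The set of such holes has $\mu$-measure at least
$$c\,(\tau2^{-n})^{d-1}\,2^{-n}\,(\tau 2^{-n})^{-d}=c/\tau,$$
where $c=c(d,\kappa)>0$. Fix $\tau$ so small that $e^{-c\lambda/\tau}\leq 2^{-d-1}$, and fix a finite $\beta$-dense set $V$ of unit vectors.

Call $y\in\R^d$ \emph{exceptional} if there are $v\in V$ and $n_0$ such that $(z,v)$ is not blocked at level $n$ whenever $n\geq n_0$ and $|z-y|\leq\beta2^{-n}$. Fix $v$, $n_0$ and a ball. If the ball contains such a point $y$ and $m\geq n_0$, take a point $z$ of the lattice $d^{-1/2}\beta2^{-m}\mathbb{Z}^d$ nearest to $y$. Then $(z,v)$ is not blocked at any of the levels $n_0,\ldots,m$. There are $O(2^{dm})$ possible $z$ and different levels are independent, so this has probability $O(2^{dm}2^{-(d+1)m})$. Letting $m\to\infty$ and taking a countable union, almost surely no point is exceptional.

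Suppose that $F_\lambda$ is not purely unrectifiable. Then some Lipschitz path $\gamma$ has non-zero derivative at a density point of $\gamma^{-1}(F_\lambda)$. After an affine change of parameter this point is $0$ and $\gamma(t)=y+tu+o(t)$ with $|u|=1$. Take $v\in V$ with $|u-v|\leq\beta$. Suppose that $|z-y|\leq\beta2^{-n}$ and that $(z,v)$ is blocked at level $n$ by a hole with centre $x$. Then $|x-z-sv|\leq4\beta2^{-n}$ for some $0\leq s\leq 2^{-n}$, and the hole contains $B(x,8\beta2^{-n})$. For $|t-s|\leq\beta2^{-n}$,
\begin{align*}
|\gamma(t)-x|&\leq|\gamma(t)-y-tu|+|t-s|+s|u-v|+|y-z|+4\beta2^{-n}\\
&\leq(7\beta+o(1))2^{-n}.
\end{align*}
For large $n$ this gives a subinterval of $[-2^{1-n},2^{1-n}]$ of length $2\beta2^{-n}$ that misses $\gamma^{-1}(F_\lambda)$. Since $0$ is a density point, this happens for only finitely many $n$. Hence $y$ is exceptional.
\hfill$\Box$
\medskip

Large holes do not affect whether a family occurs.

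\begin{lemma}\label{cutoff}
Let $\cA$ be a family and let $E_\rho$ be the event that $F^\rho_\lambda$ contains a member of $\cA$. If $\P(E_\rho)>0$ for some $\rho$, then $\cA$ occurs at $\lambda$, and $\P(E_\rho)\to1$ as $\rho\to0$.
\end{lemma}
\begin{proof}
For some $m$ there is a positive probability that $F^\rho_\lambda\cap\overline B(0,m)$ contains a member of $\cA$. Independently, and with positive probability, no hole of size greater than $\rho$ meets $\overline B(0,m)$. So $\cA$ occurs at $\lambda$.

The events $E_\rho$ increase as $\rho$ decreases, so for every $s>0$ their union is determined by the holes of size at most $s$. It has probability $1$ by Kolmogorov's zero-one law.
\end{proof}

\subsection{Proof of Theorem \ref{deform}}\label{main}

There are two steps, one geometric and one probabilistic. We first show that a Lipschitz function can be flattened on a purely unrectifiable set. This is essentially \cite[Lemma 3.4]{Bat}, and we use the construction by weighted path integrals from \cite[Section 3]{Bat} and \cite[Section 2]{AGPP}.

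\begin{lemma}\label{flat}
Let $K\subset\R^d$ be non-empty, compact and purely unrectifiable. Let $g:\R^d\to\R$ be bounded and $L$-Lipschitz, where $L>0$, and let $\eps,\delta>0$. Then there is a smooth $L$-Lipschitz function $h$ with $\|h-g\|_\infty<\eps$ and $|\nabla h|\leq\delta$ on $K$.
\end{lemma}
\begin{proof}
We may assume that $\delta\leq L$. Let $U_n=\{x:\dist(x,K)<1/n\}$, and let $w_n$ equal $\delta$ on $U_n$ and $L$ elsewhere. Define
$$h_n(x)=\inf_\gamma\Big\{g(\gamma(0))+\int_\gamma w_n\,ds\Big\},$$
where the infimum is over Lipschitz paths $\gamma:[0,1]\to\R^d$ with $\gamma(1)=x$, and $ds$ is arc length. Then $\inf g\leq h_n\leq g$. By appending line segments to paths, $h_n$ is $L$-Lipschitz on $\R^d$ and $\delta$-Lipschitz on every ball in $U_n$.

We claim that $h_n\geq g-\eps/2$ everywhere, for some $n$. If not, there are paths $\gamma_n$ with
\begin{equation}\label{cheap}
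\int_{\gamma_n}w_n\,ds\leq g(\gamma_n(1))-g(\gamma_n(0))-\eps/2 .
\end{equation}
Their lengths $\ell_n$ are at most $2\|g\|_\infty/\delta$. Each $\gamma_n$ meets $U_n$, since $g$ is $L$-Lipschitz. Parametrise $\gamma_n$ with constant speed $\ell_n$. Along a subsequence, $\ell_n\to\ell$ and $\gamma_n$ converges uniformly to an $\ell$-Lipschitz path $\gamma$.

Let $T=\{t:\gamma(t)\notin K\}$ and let $|T|$ be its Lebesgue measure. If $t\in T$ then $w_n(\gamma_n(t))=L$ for all large $n$ in the subsequence. By Fatou's lemma the lower limit of the left side of \eqref{cheap} is at least $L\ell|T|$. On the other hand $\gamma'=0$ almost everywhere outside $T$, so
$$g(\gamma(1))-g(\gamma(0))\leq L\int_0^1|\gamma'(t)|\,dt\leq L\ell|T|.$$
This contradicts \eqref{cheap} and proves the claim.

For this $n$, let $h$ be the convolution of $h_n$ with a smooth probability density supported in a ball about $0$ of radius less than $\min\{1/n,\eps/(2L)\}$. Then $h$ has the stated properties.
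\end{proof}

By composing small flattened displacements we get large deformations that remain injective. Below, $I$ is the identity matrix and $\|\cdot\|$ is the operator norm.

\begin{prop}\label{flex}
Let $K\subset\R^d$ be non-empty, compact and purely unrectifiable, let $G\in\cG$, and let $a,\eps,\delta>0$. Then there is a smooth diffeomorphism $f$ of $\R^d$ such that
$$\|f-G\|_\infty<\eps\qquad\text{and}\qquad\|Df(x)-aI\|<\delta\quad(x\in K).$$
\end{prop}
\begin{proof}
By the chain rule, smooth diffeomorphisms preserve pure unrectifiability.

First let $a=1$. Call a map \emph{small} if it has the form $\id+g$, where $g$ is smooth with compact support and each coordinate of $g$ is $\frac1{2d}$-Lipschitz. If $(H_t)_{0\leq t\leq 1}$ is a compactly supported smooth isotopy from $\id$ to $G$, then for large $m$ all the maps $H_{i/m}\circ H_{(i-1)/m}^{-1}$ are small. So $G$ is a composition of $m$ small maps. We use induction on $m$, for all $\eps>0$ and $0<\delta\leq 1$ at once. For $m=0$ take $f=\id$.

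Write $G=(\id+g)\circ G_0$, where $\id+g$ is small and $G_0$ is a composition of $m-1$ small maps. By induction there is a smooth diffeomorphism $f_0$ with $\|f_0-G_0\|_\infty<\eps/4$ and $\|Df_0-I\|<\delta/3$ on $K$. Apply Lemma \ref{flat} to the set $f_0(K)$ and to each coordinate of $g$. This gives a smooth $\frac12$-Lipschitz map $h:\R^d\to\R^d$ with $\|h-g\|_\infty<\eps/2$ and $\|Dh\|<\delta/3$ on $f_0(K)$. By the contraction mapping and inverse function theorems, $\id+h$ is a smooth diffeomorphism of $\R^d$. Put $f=(\id+h)\circ f_0$. As $\id+g$ is $\frac32$-Lipschitz,
$$\|f-G\|_\infty\leq\|h-g\|_\infty+\tfrac32\|f_0-G_0\|_\infty<\eps.$$
On $K$ we have $\|Df-I\|\leq(1+\delta/3)^2-1<\delta$. This completes the induction.

For general $a$, choose $H\in\cG$ with $H(x)=ax$ on a neighbourhood of $K$. Apply the case just proved to $H(K)$ and $G\circ H^{-1}$, with $\delta/a$ in place of $\delta$, to get a diffeomorphism $f_1$. Then $f=f_1\circ H$ is as required.
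\end{proof}

For the probabilistic step, fix $0<\lambda<\lambda'$. Choose $a>1$ with $\lambda a^d<\lambda'$, and then $\delta>0$ so small that
\begin{equation}\label{const}
\lambda(a+2\delta)^d\leq\lambda'\qquad\text{and}\qquad 2\delta\leq\kappa(a-1).
\end{equation}
We move the centres of the holes by a diffeomorphism and leave their sizes and shapes unchanged. The slight expansion by $a$ compensates for the distortion.

\begin{lemma}\label{couple}
Let $f$ be a smooth diffeomorphism of $\R^d$ and let $C$ be a non-empty compact set on which $\|Df-aI\|\leq\delta$. Then for some $0<\rho\leq1$ there is a coupling of $\Pi_\lambda$ and $\Pi_{\lambda'}$ under which
$$f(F_{\lambda'}\cap C)\subset F^\rho_\lambda .$$
\end{lemma}
\begin{proof}
Choose $\eta>0$ such that $\|Df-aI\|\leq2\delta$ on $U=\{x:\dist(x,C)<\eta\}$. Since $f^{-1}$ is uniformly continuous on bounded sets, there is $0<\rho\leq 1$ with
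\begin{equation}\label{near}
f^{-1}\big(B(f(y),\rho)\big)\subset B(y,\eta)\qquad(y\in C).
\end{equation}
The triples
$$\{(f^{-1}(x),r,S):(x,r,S)\in\Pi_\lambda,\ x\in f(U)\}$$
form a Poisson process with centres in $U$. At a triple with centre $x'\in U$, its intensity has density $\lambda|\det Df(x')|\leq\lambda(a+2\delta)^d\leq\lambda'$ with respect to $\mu$. We may therefore construct $\Pi_{\lambda'}$ by adding an independent Poisson process to it.

Let $y\in C$ and suppose that $f(y)\notin F^\rho_\lambda$. Then $f(y)\in x+rS$ for some $(x,r,S)\in\Pi_\lambda$ with $r\leq\rho$, and in particular $|f(y)-x|<r$. By \eqref{near} the point $x'=f^{-1}(x)$ lies in $B(y,\eta)\subset U$, so $(x',r,S)\in\Pi_{\lambda'}$. The segment from $x'$ to $y$ lies in $U$, whence
$$\big|(f(y)-x)-a(y-x')\big|\leq2\delta|y-x'|.$$
As $a-2\delta\geq1$ by \eqref{const}, it follows that $|y-x'|\leq|f(y)-x|<r$. Using \eqref{const} again, and then \eqref{star},
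$$a(y-x')\in r\big(S+B(0,\kappa(a-1))\big)\subset arS .$$
Thus $y\in x'+rS$, so $y\notin F_{\lambda'}$.
\end{proof}

The map given by Proposition \ref{flex} depends on the set $K$, which will be random, while Lemma \ref{couple} needs a fixed map. Countably many maps are enough to deal with every $K$.
\medskip

\noindent{\it Proof of Theorem \ref{deform}.}
Take $a$ and $\delta$ as in \eqref{const}. Consider the set of smooth diffeomorphisms $f$ with $\|f-G\|_\infty<\eps$, with the topology of $C^1$ convergence on compact sets. It is a subspace of a separable metrisable space, so it has a dense sequence $f_1,f_2,\ldots$. Define compact sets
$$C_{j,m}=\{x:|x|\leq m,\ \|Df_j(x)-aI\|\leq\delta\}\qquad(j,m\geq1).$$
By Proposition \ref{flex} and density, every non-empty compact purely unrectifiable set lies in some $C_{j,m}$. By Proposition \ref{unrect}, almost surely this applies to all non-empty compact subsets of $F_{\lambda'}$.

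Since $\cA$ occurs at $\lambda'$ and there are only countably many pairs $(j,m)$, for one fixed pair the set $F_{\lambda'}\cap C_{j,m}$ contains a member of $\cA$ with positive probability. By Lemma \ref{couple} there is $\rho$ such that $F^\rho_\lambda$ contains a member of $f_j\cA$ with positive probability. By Lemma \ref{cutoff}, $f_j\cA$ occurs at $\lambda$.
\hfill$\Box$

\subsection{Proof of Theorems \ref{boxes} and \ref{shapes}}

We need some simple properties of spanning sets.

\begin{lemma}\label{span}
{\rm (i)} The $k$-spanning sets form a closed family, and a compact subset of $Q$ that contains a $k$-spanning set is $k$-spanning.

{\rm (ii)} A compact set $K\subset Q$ is $1$-spanning if and only if it contains a continuum meeting the faces $x_1=0$ and $x_1=1$.

{\rm (iii)} Let $L\subset\R^k\times[0,1]^{d-k}$ be compact. If every continuous $g:L\to\R^k$ satisfying \eqref{signs} has a zero, then $L\cap Q$ is $k$-spanning.
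\end{lemma}
\begin{proof}
(i) The second assertion is clear. If $K$ is not $k$-spanning, take a map $g$ on $K$ that satisfies \eqref{signs} and has no zero, and extend it continuously to $Q$. The points of $Q$ at which $g$ vanishes or \eqref{signs} fails form a compact set disjoint from $K$. So no compact subset of $Q$ close enough to $K$ is $k$-spanning.

(ii) If there is such a continuum, use the intermediate value theorem. If there is not, the cut wire theorem gives a continuous $g:K\to\{-1,1\}$ satisfying \eqref{signs}.

(iii) Let $g$ be continuous and satisfy \eqref{signs} on $L\cap Q$. By Tietze's theorem we can extend $g_i$ with negative values to $L\cap\{x_i\leq0\}$, with positive values to $L\cap\{x_i\geq1\}$, and then to all of $L$. The extended map satisfies \eqref{signs}, so it has a zero $x$. By \eqref{signs}, $0<x_i<1$ for $i\leq k$, and so $x\in L\cap Q$.
\end{proof}

Say that a continuum \emph{passes through} a box if it lies in the interior of the infinite prism obtained by extending the box beyond its two ends, and has points strictly beyond each end. By (ii), (iii) and an affine change of coordinates, such a continuum crosses the box.
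\medskip

\noindent{\it Proof of Theorem \ref{shapes}.}
(i) The family $\cA=\{\Phi(K):K\text{ is $k$-spanning}\}$ occurs at $\lambda'$. Take $T\in\cG$ such that, for $x\in Q$,
$$T(x)=\big(3x_1-1,\ldots,3x_k-1,\tfrac13(x_{k+1}+1),\ldots,\tfrac13(x_d+1)\big).$$
Apply Theorem \ref{deform} with $G=\Psi\circ T\circ\Phi^{-1}$. Since $\Psi^{-1}$ is Lipschitz, for small $\eps$ the resulting $f$ is such that $\phi=\Psi^{-1}\circ f\circ\Phi$ satisfies $\|\phi-T\|_\infty<\frac13$. With positive probability $\Psi^{-1}(F_\lambda)$ contains $L=\phi(K)$ for some $k$-spanning set $K$.

Now $L\subset\R^k\times[0,1]^{d-k}$. For $i\leq k$ the map $\phi$ sends the face $x_i=0$ of $Q$ into $\{x_i<0\}$ and the face $x_i=1$ into $\{x_i>1\}$. So if a continuous $g$ satisfies \eqref{signs} on $L$, then $g\circ\phi$ satisfies \eqref{signs} on $K$, and $g$ has a zero. By Lemma \ref{span}, $L\cap Q$ is $k$-spanning, and hence so is $\Psi^{-1}(F_\lambda)\cap Q$.

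(ii) For $G\in\cG$ let $\cA_G$ be the family of continua $K$ such that $G(K)$ is at Hausdorff distance less than $\eps/4$ from $\Gamma$. These families are open in the space of continua, and we claim that they cover the non-trivial continua. Let $W$ be the open $\eps/8$-neighbourhood of $\Gamma$, which is connected, and let $\{y_1,\ldots,y_m\}$ be an $\eps/8$-dense subset of $\Gamma$. Given a non-trivial continuum $K$, shrink and translate it into $W$ by a member of $\cG$. As $K$ is infinite, we may then move $m$ of its points to $y_1,\ldots,y_m$ by a member of $\cG$ that preserves $W$. If $G$ is the composition, then $K\in\cA_G$.

The space of continua is separable, so countably many of the $\cA_G$ cover the non-trivial continua. By Proposition \ref{crit} one of them occurs at $\lambda_c$. By Theorem \ref{deform}, with $\eps/4$ in place of $\eps$, there is a positive probability that $F_\lambda$ contains a continuum $K$ within Hausdorff distance $\eps/2$ of $\Gamma$.

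This event depends only on the holes that meet $\{x:\dist(x,\Gamma)\leq\eps/2\}$. Independently, and with positive probability, the compact set $\{x:\dist(x,\Gamma)=\eps\}$ is covered by the other holes. When both events hold, the component of $F_\lambda$ containing $K$ is within Hausdorff distance $\eps$ of $\Gamma$.
\hfill$\Box$
\medskip

\noindent{\it Proof of Theorem \ref{boxes}.}
If $\lambda>\lambda_c$ then $\theta_R(\lambda)=0$ by Proposition \ref{crit}. Let $\lambda<\lambda_c$. We begin by finding one box that is crossed at $\lambda_c$, in the same way that a thin strip is found in \cite[proof of Theorem 2.5]{FF}. A non-trivial continuum has two points that differ in some coordinate. It therefore passes through an axis-parallel box with rational vertices that is short in this direction and wide in the others. There are countably many such boxes, so Proposition \ref{crit} gives one, $R_0$, with $\theta_{R_0}(\lambda_c)>0$.

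Every box has the form $\Phi(Q)$, where $\Phi\in\cG$ is affine on $Q$ and sends the faces $x_1=0$ and $x_1=1$ to the ends. Its crossing probability is then $\theta^1_\Phi$, by Lemma \ref{span}(ii). So Theorem \ref{shapes}(i), with $k=1$ and $\lambda'=\lambda_c$, gives $\theta_R(\lambda)>0$.

Finally, by \eqref{scale}, $\theta_{sR}(\lambda)=\P(F_\lambda^{1/s}\text{ crosses }R)$ for $s\geq1$. This tends to $1$ by Lemma \ref{cutoff}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{jump}}

For a compact set $K$ and a unit vector $v$, let $w_v(K)=\max_{x,y\in K}v\cdot(x-y)$ be the width of $K$ in direction $v$. A continuum passes through a cube if its width along one axis of an orthonormal frame strictly exceeds its widths along the other axes. The next lemma shows that ties can always be broken.

\begin{lemma}\label{width}
Let $d\geq3$. For every non-trivial continuum $K\subset\R^d$ there are a continuum $L\subset K$ and an orthonormal basis $e_1,\ldots,e_d$ with $w_{e_1}(L)>w_{e_j}(L)$ for all $j\geq2$.
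\end{lemma}
\begin{proof}
Let $D$ be the diameter of $K$, and let $\Delta$ be the non-empty closed set of unit vectors $v$ with $w_v(K)=D$. Let $v\in\Delta$, and let $p$ and $q$ minimise and maximise $v\cdot x$ on $K$. Then $v\cdot(q-p)=D\geq|q-p|$, so $q-p=Dv$. This holds for every minimiser and every maximiser, so $p=p(v)$ and $q=q(v)$ are unique. By compactness they are continuous on $\Delta$.

Take $e_1\in\Delta$. If some orthonormal basis $e_2,\ldots,e_d$ of $e_1^\perp$ avoids $\Delta$, we may take $L=K$. Otherwise the space of these bases is covered by the $d-1$ closed sets $\{e_j\in\Delta\}$, one of which must have non-empty interior. The map sending a basis to its vector $e_j$ is open, so $\Delta$ contains a non-empty open subset of the unit sphere of $e_1^\perp$. Since $d\geq3$, it contains an arc. Along this arc $q(v)-p(v)=Dv$ is not constant, so either $p$ or $q$ traces a non-constant continuous path $\gamma:[0,1]\to K$.

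Let $D'$ be the diameter of $\gamma([0,1])$. Choose $s<t$ with $|\gamma(t)-\gamma(s)|=D'$ and $t-s$ as small as possible, and put $L=\gamma([s,t])$. Then $\{\gamma(s),\gamma(t)\}$ is the only pair of points of $L$ at distance $D'$. By the first paragraph applied to $L$, the width of $L$ equals $D'$ in the direction of $\gamma(t)-\gamma(s)$ and is less than $D'$ in every perpendicular direction.
\end{proof}

\noindent{\it Proof of Theorem \ref{jump}.}
By Proposition \ref{crit} and Lemma \ref{width}, with positive probability $F_{\lambda_c}$ contains a continuum $L$ with $w_{e_1}(L)>\max_{j\geq2}w_{e_j}(L)$ for some orthonormal basis. Then $L$ passes through a cube with these axes whose side lies strictly between the two numbers. It also passes through all cubes sufficiently close to this one in position, size and orientation. Taking a countable dense set of cubes, we find a fixed cube $R_0$ with $\theta_{R_0}(\lambda_c)>0$.

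The same holds for $sR_0$ for every $s>0$. For $s\geq1$ this follows from \eqref{scale} and $F_{\lambda_c}\subset F_{\lambda_c}^{1/s}$, and for $s<1$ from \eqref{scale} and Lemma \ref{cutoff}. By translation invariance and isotropy it holds for every cube $R$. Since $\theta_R(\lambda)=0$ for $\lambda>\lambda_c$, the function $\theta_R$ is discontinuous at $\lambda_c$.
\hfill$\Box$

\section{Final remarks}\label{final}

Exact scale invariance plays no part in Theorem \ref{deform}. The measure $r^{-d-1}dr$ may be replaced by any measure $\nu$ on $(0,1]$ that is finite away from $0$ and satisfies $\nu((r/b,r])\geq cr^{-d}$ for all $0<r\leq1$, for some $b>1$ and $c>0$. In the proof of Proposition \ref{unrect} one uses sizes in $(\tau2^{-n}/b,\tau2^{-n}]$ and takes $\beta=\kappa\tau/(8b)$, while Lemma \ref{cutoff} and Section \ref{main} are unchanged. In particular the crossing thresholds also coincide for multiscale Boolean models, of the kind in \cite[Chapter 8]{MR}, with balls of radius $b^{-n}$ at density $\lambda b^{nd}$ for $n\geq0$.

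The condition $\lambda<\lambda'$ is needed in Lemma \ref{couple}, so our argument does not decide whether long boxes are crossed at the critical point.

\begin{ques}
For $d\geq3$, is $\theta_R(\lambda_c)>0$ for every box $R$?
\end{ques}

The limit set of the grid model is also purely unrectifiable \cite{BJJKP}, so Proposition \ref{flex} applies to it. However, Lemma \ref{couple} uses invariance under all translations, and the maps we construct do not respect the grid. A positive answer to the next question would imply the conjecture of Broman and Camia mentioned in Section \ref{intro}.

\begin{ques}
Consider the grid model with $d\geq3$ and $N\geq 2$, with $p$ above the threshold for non-trivial components. Is every box inside the unit cube crossed with positive probability?
\end{ques}

\end{document}
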